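\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\OI}{\mathrm{OI}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\VCD}{VCD}
\DeclareMathOperator{\RTD}{RTD}
\DeclareMathOperator{\NCTD}{NCTD}
\DeclareMathOperator{\TD}{TD}

\title{Non-clashing and Recursive Teaching over Complexes of Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  How many examples a teacher needs in order to identify a concept, compared
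  with the VC-dimension of the class, is a basic question of learning theory.
  We study it for the \textit{non-clashing} and the \textit{recursive} teaching
  dimension. Kirkpatrick, Simon and Zilles asked whether the former is always
  at most the VC-dimension. We show that it is not. There is a counterexample
  with \(32\) concepts, and for each \(d\) there is a class of VC-dimension
  \(d\) whose non-clashing teaching dimension is \(\lfloor 3d/2 \rfloor\). We
  also construct, for each \(d \geqslant 19\), a class of VC-dimension \(d\)
  whose recursive teaching dimension is at least \(2d-10\). This raises the
  lower bound for the ratio of these two invariants from \(5/3\) to \(2\). The
  arguments rely on counting, phrased in part in terms of complexes of boxes and
  ranks of free \(\OI\)-modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The teaching dimension was introduced in \cite{GK}. It counts the labeled
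examples that single out a concept in a finite class. Models in which teacher
and learner cooperate need fewer examples. Two of them have received particular
attention. They lead to the recursive teaching dimension \(\RTD\) of \cite{ZLHZ}
and the non-clashing teaching dimension \(\NCTD\) of \cite{KSZ, FKSSZ}. The
latter is the optimum over all teachers that avoid collusion in the sense of
\cite{GM}, and one always has \(\NCTD \leqslant \RTD\).

Both invariants are measured against the VC-dimension \(\VCD\). Simon and Zilles
\cite{SZ} asked whether \(\RTD = O(\VCD)\), and a quadratic bound was
established in \cite{HWLW}. In the other direction, Kuhlmann \cite{Ku} found
classes with \(\RTD = \frac{3}{2} \VCD\), and Chen, Cheng and Tang \cite{CCT}
reached the ratio \(\frac{5}{3}\) with the help of a computer. This is the
largest ratio we are aware of. For the smaller invariant, Kirkpatrick, Simon and
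Zilles \cite{KSZ} asked whether
\begin{equation}\label{eq:question}
  \NCTD(C) \leqslant \VCD(C) \quad \text{for every finite class } C.
\end{equation}
This holds if \(\VCD(C) = 1\) by \cite{Ku}. It also holds for maximum classes,
because they have representation maps \cite{KW, CCMW}. It has been studied for
other families as well, see, e.g., \cite{CCMR}. We know of no earlier class that
violates it.

A seemingly unrelated development concerns free resolutions. Fieldsteel and
Nagel \cite{FN} showed that the complexes of boxes of \cite{NR}, which resolve
certain monomial ideals, fit together over the category \(\OI\) of finite
ordered sets and increasing injections. In the basic case the cells in all
widths come from generators of fixed widths, and so they are counted by ranks of
free \(\OI\)-modules. In large width, one generator then accounts for more cells
than any fixed number of generators of smaller width.

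In this paper, a similar count shows that \eqref{eq:question} is false. We
place one concept at each vertex of a complex of boxes, so that the concepts
index a basis of a free \(\OI\)-module generated in some width \(n\). The
concepts that a non-clashing teacher can handle with fewer than \(n\) examples
are bounded in number by the rank of a free \(\OI\)-module generated in width
\(n-1\) (see Theorem \ref{thm:frame}). We then arrange for the VC-dimension to
be about \(2n/3\). This gives classes with \(\VCD = d\) and
\(\NCTD = \lfloor 3d/2 \rfloor\) for every \(d\) (see Theorem \ref{thm:nctd}).
Thus, \eqref{eq:question} fails in each dimension \(d \geqslant 2\). There is
also a small counterexample (see Example \ref{exa:small}).

We further show that placing boxes in random position leads to classes with
\(\RTD \geqslant 2 \VCD - 10\) (see Theorem \ref{thm:rtd}). This improves on
\cite{CCT} in all dimensions above \(30\).

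We state our count in the language of \(\OI\)-morphisms and ranks used in
\cite{FN}. Exactness of the resolutions is not needed. The idea of
charging each edge of a graph on the concepts to one of its endpoints is from
\cite{KSZ}, and the use of products to pass to higher dimensions is standard
(see \cite{DFSZ}).

Section \ref{prelims} contains the definitions and introduces box classes. The
lower bound in large width is proved in Section \ref{width}. The two families of
examples are constructed in Section \ref{constructions}.

\section{Preliminaries}\label{prelims}

We begin with the invariants and then describe the classes from which our
examples are built. Throughout, \([n] = \{1,\ldots,n\}\).

\begin{defn}
  A \textit{class} on a finite set \(X\) of \textit{points} is a nonempty set
  \(C \subseteq \{0,1\}^X\). Its elements are called \textit{concepts}. A
  \textit{pattern} on \(Y \subseteq X\) is an element of \(\{0,1\}^Y\). The set
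  \(Y\) is \textit{shattered} if each pattern on \(Y\) is the restriction of a
  concept. The largest size of a shattered set is the \textit{VC-dimension}
  \(\VCD(C)\). For concepts \(c, c'\), we put
  \[
    D(c,c') = \{x \in X \mid c(x) \neq c'(x)\}.
  \]
\end{defn}

\begin{defn}\label{def:teach}
  Let \(C\) be a class on \(X\).

  (i) A \textit{teaching set} for \(c \in C\) is a subset of \(X\) that meets
  \(D(c,c')\) for each \(c' \in C \setminus \{c\}\). We write
  \(\TD_{\min}(C)\) for the least size of a teaching set for any concept of
  \(C\). The \textit{recursive teaching dimension} is
  \[
    \RTD(C) = \max \{ \TD_{\min}(C') \mid \varnothing \neq C' \subseteq C \}.
  \]

  (ii) A \textit{teaching map} assigns to each \(c \in C\) a set
  \(T(c) \subseteq X\). Its \textit{order} is \(\max_c |T(c)|\). It is
  \textit{non-clashing} if \(T(c) \cup T(c')\) meets \(D(c,c')\) whenever
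  \(c \neq c'\). The least order of a non-clashing teaching map is the
  \textit{non-clashing teaching dimension} \(\NCTD(C)\).
\end{defn}

\begin{rk}\label{rk:compare}
  The formula in (i) is equivalent to the original definition (see \cite{DFSZ}).
  It shows that \(\NCTD(C) \leqslant \RTD(C)\), as observed in \cite{KSZ}.
  Indeed, repeatedly remove a concept having a teaching set of size at most
  \(\RTD(C)\) in the remaining class. The chosen sets form a non-clashing
  teaching map.
\end{rk}

Next, we turn to the indexing of concepts.

\begin{defn}
  We denote by \(\Hom_{\OI}(n,w)\) the set of strictly increasing maps
  \([n] \to [w]\), and we call \(w\) the \textit{width}. This set indexes a
  basis of the width \(w\) component of the free \(\OI\)-module
  \(\bF^{\OI,n}\). Hence
  \[
    \rank \bF^{\OI,n}(w) = \binom{w}{n}.
  \]
  For \(a \in [n]\), let \(\delta_a \colon [n-1] \to [n]\) be the increasing map
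  that omits \(a\). An \textit{\(a\)-simplex} is a nonempty fiber of
  \[
    \Hom_{\OI}(n,w) \longrightarrow \Hom_{\OI}(n-1,w),
    \qquad \pi \longmapsto \pi \circ \delta_a.
  \]
  Two distinct elements of an \(a\)-simplex are called \textit{\(a\)-adjacent}.
\end{defn}

\begin{rk}
  The elements of \(\Hom_{\OI}(n,w)\) are the vertices of the complex of boxes
  that resolves, in width \(w\), the \(\OI\)-ideal generated by
  \(x_1 \cdots x_n\) (see \cite[Corollary 4.11]{FN}). Its cells are products of
  \(n\) simplices. An \(a\)-simplex is the vertex set of a cell in which all
  factors other than the \(a\)-th one are points.
\end{rk}

\begin{defn}\label{def:box}
  Fix a finite nonempty set \(U\) and integers \(r \geqslant 1\),
  \(w \geqslant 2\). Put \(X = U \times [r] \times [w]\). For \(u \in U\), we
  call \(X_u = \{u\} \times [r] \times [w]\) a \textit{block} and each set
  \(\{u\} \times \{t\} \times [w]\) a \textit{row}. Suppose a \textit{base
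  point} \(p_u \in \{0,1\}^X\) is given for each \(u \in U\). For
  \(i = (i_1,\ldots,i_r) \in [w]^r\), define \(c_{u,i} \in \{0,1\}^X\) by
  \[
    c_{u,i}(v,t,j) =
    \begin{cases}
      p_u(v,t,j) & \text{if } v \neq u, \\
      1 & \text{if } v = u \text{ and } j = i_t, \\
      0 & \text{if } v = u \text{ and } j \neq i_t.
    \end{cases}
  \]
  The \(r\) points \((u,t,i_t)\) are the \textit{marked points} of \(c_{u,i}\).
  The set of all \(c_{u,i}\) is the \textit{box class} with base points \(p_u\).
\end{defn}

Thus, the concepts with a fixed index \(u\) are the vertices of a product of
\(r\) simplices, and \(p_u\) records the position of this box outside its own
block.

\begin{example}\label{exa:K}
  Let \(K(w)\) be the box class with \(U = [w]\) and \(r = 2\) in which each
  base point is the constant function \(1\). The zeros of \(c_{u,i}\) are the
  unmarked points of \(X_u\).

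  We claim that \(\VCD(K(w)) \leqslant 2\). No concept has zeros in two
  different blocks, and so a shattered set lies in one block. Among any three
  points of a block, two lie in the same row. A concept that equals \(1\) at
  these two points equals \(1\) on the whole block, and in particular at the
  third point. Hence no three points are shattered.

  Observe also that any zero of \(c_{u,i}\) determines \(u\). Together with the
  two marked points it forms a teaching set.
\end{example}

\section{Teaching in Large Width}\label{width}

We now establish a lower bound for the non-clashing teaching dimension of a
class that is indexed by the vertices of a complex of boxes. Throughout this
section, \(n \geqslant 1\) and
\[
  C = \{c_\pi \mid \pi \in \Hom_{\OI}(n,w)\}
\]
is a class on a set \(X\), where the concepts \(c_\pi\) are pairwise distinct.

\begin{defn}\label{def:frame}
  A \textit{frame} for \(C\) consists of subsets \(Z_a(\pi) \subseteq X\), one
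  for each \(a \in [n]\) and each \(\pi \in \Hom_{\OI}(n,w)\), with the
  following properties:
  \begin{enumerate}
  \item[(i)] For each \(\pi\), the sets \(Z_1(\pi),\ldots,Z_n(\pi)\) are
    pairwise disjoint.
  \item[(ii)] If \(\pi\) and \(\pi'\) are \(a\)-adjacent, then
    \[
      Z_a(\pi) \cap Z_a(\pi') = \varnothing \quad \text{and} \quad
      D(c_\pi, c_{\pi'}) \subseteq Z_a(\pi) \cup Z_a(\pi').
    \]
  \end{enumerate}
\end{defn}

\begin{example}
  Let \(X = [n] \times [w]\), and let \(c_\pi\) be the indicator function of the
  graph of \(\pi\). The singletons \(Z_a(\pi) = \{(a,\pi(a))\}\) form a frame.
  In large width this class has VC-dimension \(n\). We will lower the
  VC-dimension by allowing some of the sets \(Z_a(\pi)\) to be large.
\end{example}

The first step is to show that few vertices of an \(a\)-simplex can avoid their
own set \(Z_a\). The bound does not depend on the width.

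\begin{lem}\label{lem:simplex}
  Suppose that \(C\) has a frame and that \(T\) is a non-clashing teaching map
  of order at most \(k\). Then each \(a\)-simplex has at most \(2k+1\) elements
  \(\pi\) with \(T(c_\pi) \cap Z_a(\pi) = \varnothing\).
\end{lem}

\begin{proof}
  Let \(L\) be the set of these elements, and consider distinct
  \(\pi, \pi' \in L\). Since \(T\) is non-clashing, Property (ii) implies that
  \(T(c_\pi) \cup T(c_{\pi'})\) meets \(Z_a(\pi) \cup Z_a(\pi')\). By the
  definition of \(L\), this means that \(T(c_\pi)\) meets \(Z_a(\pi')\) or that
  \(T(c_{\pi'})\) meets \(Z_a(\pi)\).

  The sets \(Z_a(\pi')\) with \(\pi' \in L\) are pairwise disjoint, again by
  Property (ii). Hence each \(T(c_\pi)\) meets at most \(k\) of them. Counting
  the pairs in \(L\), we get \(\binom{|L|}{2} \leqslant k\,|L|\), and so
  \(|L| \leqslant 2k+1\).
\end{proof}

A comparison of ranks now gives the main result of this section.

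\begin{thm}\label{thm:frame}
  If \(C\) has a frame and \(w \geqslant 2n^3\), then
  \(\NCTD(C) \geqslant n\).
\end{thm}

\begin{proof}
  Assume that \(T\) is a non-clashing teaching map of order at most \(n-1\). By
  Property (i), for each \(\pi\) there is some \(a \in [n]\) with
  \(T(c_\pi) \cap Z_a(\pi) = \varnothing\). For fixed \(a\), the \(a\)-simplices
  partition \(\Hom_{\OI}(n,w)\), and there are at most
  \(\rank \bF^{\OI,n-1}(w)\) of them. Thus, Lemma \ref{lem:simplex} with
  \(k = n-1\) yields
  \[
    \rank \bF^{\OI,n}(w) \leqslant n(2n-1) \cdot \rank \bF^{\OI,n-1}(w).
  \]
  The quotient of the two ranks is \((w-n+1)/n\). It follows that
  \[
    w \leqslant n^2(2n-1) + n - 1 < 2n^3,
  \]
  contrary to the assumption.
\end{proof}

\section{Constructing Classes}\label{constructions}

We first separate the non-clashing teaching dimension from the VC-dimension. The
mechanism is already visible in a small variant of Example \ref{exa:K}.

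\begin{example}\label{exa:small}
  Put \(S = \{000, 100, 010, 001\} \subset \{0,1\}^3\) and
  \(\mathbf{1} = 111\). Consider
  \[
    C = \{(s,s',\mathbf{1},\mathbf{1}) \mid s,s' \in S\} \;\cup\;
        \{(\mathbf{1},\mathbf{1},s,s') \mid s,s' \in S\} \subset \{0,1\}^{12}.
  \]
  This class has \(32\) concepts. Its points form two blocks with two rows each.
  The argument in Example \ref{exa:K} applies verbatim and gives
  \(\VCD(C) \leqslant 2\). Two points from different rows of one block are
  shattered, and so \(\VCD(C) = 2\).

  Assume that \(T\) is a non-clashing teaching map of order at most \(2\). Among
  the \(16\) concepts of the first family there are \(24\) pairs that differ in
  exactly one point. For each pair, this point must lie in \(T(c)\) for one of
  the two concepts \(c\), and we charge the pair to such a concept. No concept
  is charged more than twice. So the seven concepts with \(s = 000\) or
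  \(s' = 000\) are charged at most \(14\) times in total. Hence one of the other
  nine concepts, say \(c\), is charged twice. It belongs to only two pairs, and
  these correspond to its two ones in the first block. Therefore \(T(c)\)
  consists of these two points.

  By symmetry, the second family contains a concept \(c'\) such that \(T(c')\)
  consists of its two ones in the second block. Both \(c\) and \(c'\) equal
  \(1\) on all of \(T(c) \cup T(c')\). This contradiction shows that
  \(\NCTD(C) \geqslant 3\).
\end{example}

The gap can be made proportional to the dimension. Write \(d = 2m+e\) with
\(e \in \{0,1\}\), and put
\[
  n = 3m + e = \lfloor 3d/2 \rfloor.
\]

\begin{defn}\label{def:Cd}
  Let \(d \geqslant 1\) and \(w \geqslant 2n\). Take the disjoint union of \(m\)
  copies of the point set of \(K(w)\) and, if \(e = 1\), one extra copy of
  \([w]\). For \(\pi \in \Hom_{\OI}(n,w)\), define a concept \(c_\pi\) on this
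  union as follows. On the \(s\)-th copy it is the concept \(c_{u,i}\) of
  \(K(w)\) with
  \[
    u = \pi(3s-2) \quad \text{and} \quad i = (\pi(3s-1), \pi(3s)).
  \]
  On the extra copy it is the indicator function of \(\pi(n)\), which we also
  call a marked point. Denote the class of all \(c_\pi\) by \(C_d(w)\).
\end{defn}

\begin{rk}
  These classes are compatible with all \(\OI\)-morphisms. Applying an
  increasing map \(\eps \colon [w] \to [w']\) to the block and column indices
  embeds the points of width \(w\) into those of width \(w'\), and
  \(c_{\eps \circ \pi}\) restricts to \(c_\pi\) along this embedding.
\end{rk}

\begin{thm}\label{thm:nctd}
  For every \(d \geqslant 1\) and every
  \(w \geqslant 2 \lfloor 3d/2 \rfloor^3\), one has
  \[
    \VCD(C_d(w)) = d \quad \text{and} \quad
    \NCTD(C_d(w)) = \RTD(C_d(w)) = \lfloor 3d/2 \rfloor.
  \]
\end{thm}

\begin{proof}
  Call the \(m\) numbers \(3s-2\) with \(s \in [m]\) \textit{block indices}, and
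  call the other \(d\) elements of \([n]\) \textit{column indices}. Each column
  index \(a\) corresponds to one marked point \(z_a(\pi)\) of \(c_\pi\), namely
  the one whose column is given by \(\pi(a)\).

  We first compute the VC-dimension. By Example \ref{exa:K}, a shattered set has
  at most two points in each of the \(m\) copies. It has at most one point in
  the extra copy, where no concept has two ones. Hence
  \(\VCD(C_d(w)) \leqslant d\). For the converse, let \(\pi(a) = 2a-1\). Given
  any set \(A\) of column indices, increase \(\pi(a)\) by one for each
  \(a \in A\). The resulting map is in \(\Hom_{\OI}(n,w)\). Its concept equals
  \(0\) at \(z_a(\pi)\) if \(a \in A\), and it equals \(1\) at the other marked
  points of \(c_\pi\). Thus, these \(d\) points are shattered.

  Next, take the \(d\) marked points of any \(c_\pi\) together with one of its
  zeros in each of the \(m\) copies. By Example \ref{exa:K}, the values at these
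  \(n\) points determine \(\pi\). So the concepts \(c_\pi\) are pairwise
  distinct, and each has a teaching set of size \(n\). Using Remark
  \ref{rk:compare}, we obtain
  \[
    \NCTD(C_d(w)) \leqslant \RTD(C_d(w)) \leqslant n.
  \]

  By Theorem \ref{thm:frame}, it remains to exhibit a frame. For a column index
  \(a\), put \(Z_a(\pi) = \{z_a(\pi)\}\). For a block index \(a = 3s-2\), let
  \(Z_a(\pi)\) be the set of zeros of \(c_\pi\) in the \(s\)-th copy. Property
  (i) of Definition \ref{def:frame} holds because the marked points are distinct
  and are not zeros.

  To check Property (ii), let \(\pi\) and \(\pi'\) be \(a\)-adjacent. If \(a\)
  is a column index, then \(c_\pi\) and \(c_{\pi'}\) differ precisely at the two
  distinct points \(z_a(\pi)\) and \(z_a(\pi')\). If \(a = 3s-2\) is a block
  index, then the two concepts agree outside the \(s\)-th copy. In this copy,
  one of them vanishes at each point where they differ. So
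  \(D(c_\pi,c_{\pi'}) \subseteq Z_a(\pi) \cup Z_a(\pi')\). These two sets are
  disjoint because they lie in the different blocks \(X_{\pi(a)}\) and
  \(X_{\pi'(a)}\). This completes the argument.
\end{proof}

In the class \(K(w)\), one zero reveals the block of a concept. For the
recursive teaching dimension we can do better by choosing base points for which
\(n\) zeros are needed. For the rest of this section, we fix new parameters
\[
  n \geqslant 14, \qquad m = n+6, \qquad w = 2n+1,
\]
and we consider box classes with \(r = n\) and \(U = [q^n]\) for a large integer
\(q\). Thus, \(|X| = n w q^n\).

\begin{lem}\label{lem:base}
  If \(q\) is sufficiently large, then there are base points
  \(p_u \in \{0,1\}^X\) with the following properties:
  \begin{enumerate}
  \item[(i)] For each \(Y \subseteq X\) with \(|Y| \leqslant 2n\) and each
    pattern \(\tau\) on \(Y\) with fewer than \(n\) zeros, there is some
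    \(u \in U\) with \(X_u \cap Y = \varnothing\) and \(p_u|_Y = \tau\).
  \item[(ii)] For each \(Y \subseteq X\) with \(|Y| = m\), at most \(nm\)
    distinct patterns with more than \(n\) zeros occur among the restrictions
    \(p_u|_Y\).
  \end{enumerate}
\end{lem}

\begin{proof}
  Choose all values \(p_u(x)\) independently, each being \(0\) with probability
  \(1/q\). We show that both properties hold with probability tending to \(1\)
  as \(q \to \infty\), with \(n\) fixed.

  Consider \(Y\) and \(\tau\) as in (i). At least \(q^n - 2n\) blocks are
  disjoint from \(Y\). For the corresponding indices \(u\), the events
  \(p_u|_Y = \tau\) are independent, and each has probability at least
  \(\rho = q^{-(n-1)} (1-1/q)^{2n}\). For large \(q\) we have
  \((q^n - 2n)\rho \geqslant q/2\). Hence the probability that none of these
  events occurs is at most \(\exp(-q/2)\). The number of pairs \((Y,\tau)\) is
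  bounded by a polynomial in \(q\), which gives the claim for (i).

  Now consider \(Y\) as in (ii) and \(nm+1\) distinct patterns on \(Y\), each
  with at least \(n+1\) zeros. If all of them occur, then they occur for
  pairwise distinct indices \(u\). By independence, this has probability at most
  \[
    \big( q^n \cdot q^{-(n+1)} \big)^{nm+1} = q^{-nm-1}.
  \]
  There are at most \((nw)^m q^{nm}\) choices for \(Y\) and at most \(2^{2^m}\)
  choices for the set of patterns. So (ii) fails with probability \(O(1/q)\).
\end{proof}

Let \(B_n\) be a box class whose base points are as in Lemma \ref{lem:base}. The
first property bounds its teaching sets from below.

\begin{prop}\label{prop:teach}
  One has \(\TD_{\min}(B_n) \geqslant 2n\).
\end{prop}

\begin{proof}
  Assume that \(T\) is a teaching set for \(c = c_{u,i}\) with \(|T| < 2n\). Fix
  \(t \in [n]\). Replacing \(i_t\) by any \(j \neq i_t\) gives a concept that
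  differs from \(c\) only at \((u,t,i_t)\) and \((u,t,j)\). If \(T\) did not
  contain the marked point \((u,t,i_t)\), then it would have to contain all the
  other \(w - 1 = 2n\) points of this row, which is impossible.

  Hence \(T\) contains all \(n\) marked points of \(c\), and so \(c|_T\) has
  fewer than \(n\) zeros. By Lemma \ref{lem:base}(i), there is some \(v \in U\)
  with \(X_v \cap T = \varnothing\) and \(p_v|_T = c|_T\). Then all of the
  \(w^n\) distinct concepts \(c_{v,j}\) with \(j \in [w]^n\) agree with \(c\) on
  \(T\), a contradiction.
\end{proof}

The second property shows that the base points supply only few patterns with
many zeros. We check that the boxes cannot supply the remaining ones.

\begin{prop}\label{prop:vc}
  One has \(\VCD(B_n) \leqslant n+5\).
\end{prop}

\begin{proof}
  Let \(Y \subseteq X\) have \(m = n+6\) elements. Put \(y_u = |Y \cap X_u|\),
  and choose \(v \in U\) with \(y_v\) maximal. Then \(y_u \leqslant m/2\) for
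  each \(u \neq v\).

  We select two distinct points \(x, x' \in Y\) and prescribe values at them
  that no concept \(c_{v,i}\) takes simultaneously. If \(Y \subseteq X_v\), then
  two points of \(Y\) lie in the same row because \(m > n\), and we prescribe
  the value \(1\) at both. Otherwise, we take \(x \in Y \setminus X_v\) with the
  value \(1 - p_v(x)\), and any other point \(x' \in Y\) with the value \(0\).

  Put \(Y' = Y \setminus \{x,x'\}\). Let \(\mathcal{P}\) be the set of patterns
  on \(Y\) that have the prescribed values at \(x\) and \(x'\) and exactly three
  ones in \(Y'\). Then \(|\mathcal{P}| = \binom{m-2}{3}\), and each pattern in
  \(\mathcal{P}\) has at least \(m - 5 = n+1\) zeros. We count the patterns in
  \(\mathcal{P}\) that are restrictions of concepts \(c_{u,i}\).

  By the choice of \(x\) and \(x'\), none arises for \(u = v\). If \(y_u = 0\),
  then \(c_{u,i}|_Y = p_u|_Y\). So, by Lemma \ref{lem:base}(ii), all these
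  indices together contribute at most \(nm\) patterns.

  Finally, fix \(u \neq v\) with \(y_u \geqslant 1\). A pattern in
  \(\mathcal{P}\) that is the restriction of some \(c_{u,i}\) agrees with
  \(p_u\) on \(Y' \setminus X_u\). Hence it is determined by its set of ones in
  \(Y' \cap X_u\). The size of this set is at most three and depends only on
  \(u\). So the index \(u\) contributes at most
  \[
    \max_{0 \leqslant j \leqslant 3} \binom{y_u}{j}
    \;\leqslant\; y_u + \frac{y_u^3}{6}
    \;\leqslant\; y_u \Big( 1 + \frac{m^2}{24} \Big)
  \]
  patterns. Since \(\sum_u y_u = m\), these indices contribute at most
  \(m + m^3/24\) patterns in total.

  Using \(n = m - 6\), we conclude that the number of patterns in
  \(\mathcal{P}\) that are not restrictions of concepts is at least
  \[
    \binom{m-2}{3} - nm - m - \frac{m^3}{24}
    = \frac{m^2(m-20)}{8} + \frac{28m}{3} - 4.
  \]
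  This is positive because \(m \geqslant 20\). Therefore \(Y\) is not shattered.
\end{proof}

Combining the last two results gives our second main result.

\begin{thm}\label{thm:rtd}
  For every \(d \geqslant 19\), there is a finite class \(C\) with
  \[
    \VCD(C) = d \quad \text{and} \quad \RTD(C) \geqslant 2d - 10.
  \]
\end{thm}

\begin{proof}
  Let \(n = d-5\). By Proposition \ref{prop:vc}, the integer
  \(k = d - \VCD(B_n)\) is nonnegative. The class \(C = B_n \times \{0,1\}^k\)
  has VC-dimension \(d\). It contains a copy of \(B_n\) on which the \(k\) new
  points are constant. Hence Proposition \ref{prop:teach} gives
  \(\RTD(C) \geqslant \TD_{\min}(B_n) \geqslant 2n = 2d - 10\).
\end{proof}

\begin{rk}
  Theorem \ref{thm:nctd} settles the question \eqref{eq:question} in every
  dimension. It also shows that a bound \(\NCTD \leqslant \alpha \VCD + \beta\)
  requires \(\alpha \geqslant 3/2\). Similarly, by Theorem \ref{thm:rtd}, a
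  bound \(\RTD \leqslant \alpha \VCD + \beta\) requires \(\alpha \geqslant 2\).
  Our results do not decide whether any linear bound holds, as asked in
  \cite{SZ}.
\end{rk}

\end{document}
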